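\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\JJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\bq}{\mathbf q}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Sharp attractor dimension with no-slip boundaries]{Sharp order of the attractor dimension of two-dimensional Navier-Stokes equations with no-slip boundaries}
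\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Global attractor; fractal dimension; Grashof number; no-slip condition; perforated channel}

\begin{abstract}
Under no-slip boundary conditions, the global attractor of the two-dimensional Navier-Stokes (NS) equations has fractal dimension at most $CG$, where $G$ is the Grashof number and $C$ does not depend on the shape of the domain. On the torus the dimension is at most of order $G^{2/3}$, up to a logarithm. We prove that the linear bound is sharp. For every large $G$ there are a periodic channel with finitely many circular obstacles, of arbitrarily small total area, and a smooth steady force of Grashof number at most $G$, for which the attractor has dimension at least $cG$. We also obtain one fixed open set for which no bound $CG^\alpha$ with $\alpha<1$ holds. The force maintains a row of large vortices, and these pump fluid through a fine convectively unstable pattern. A trace argument shows that upstream feedback through the pressure produces $cG$ unstable eigenvalues.
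\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the two-dimensional Navier-Stokes (NS) equations
\begin{equation}\label{ns}
\left\{
\begin{aligned}
&\partial_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla p=f(x),\\
&\nabla\cdot u=0,\qquad u|_{\partial\OO}=0,
\end{aligned}\right.
\end{equation}
in an open subset $\OO$ of the torus $\TT^2=(\R/4\Z)^2$. Here $\nu>0$ is the viscosity and $f\in L^2(\OO)^2$ is a steady force. The period $4$ is only a normalization. By a \emph{channel} we mean a set
\[
\Sigma=\{x\in\TT^2: h_1<x_2<h_2\},\qquad -\tfrac32\le h_1<h_2\le\tfrac32,
\]
and $\Sigma_0$ is the widest one. A \emph{perforated channel} is obtained from a channel by removing finitely many disjoint closed discs contained in it. It is a smooth connected domain. The strength of the force is measured by the Grashof number
\[
G=\frac{|\OO|\,\|f\|_{L^2(\OO)}}{\nu^2}.
\]

The long-time dynamics of the 2D NS equations takes place on an attractor $\A$ of finite fractal dimension $d_f(\A)$. For the torus, Cui, Liu \& Xin \cite{CLX} recently proved finite-dimensionality in $H^2$, also under additive white noise, and proposed domains with boundary as the next case. We ask how large the dimension becomes when boundaries are present. The question arises already without noise, and we treat that case.

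On the torus, Constantin, Foias \& Temam \cite{CFT} proved that $d_f(\A)\le CG^{2/3}(1+\log G)^{1/3}$ for large $G$, and Liu \cite{Liu} showed that the exponent $2/3$ is attained. The upper bound rests on the enstrophy balance, which a no-slip wall destroys. With walls one has instead the following estimate. It is due to Temam and builds on \cite{CF,Lieb,Ruelle}.

\begin{lemma}[\cite{Temam,Ilyin,CI}]\label{upper}
There is a constant $C_0$ such that, for every open $\OO\subset\Sigma_0$, every $\nu>0$ and every $f\in L^2(\OO)^2$, the global attractor of \eqref{ns} satisfies $d_f(\A)\le C_0G$.
\end{lemma}

This bound dates from the 1980s, and it is a classical question whether its order is optimal. The best no-slip lower bound that we know in the literature is $cG^{2/3}$, obtained by Kostianko, Ilyin, Stone \& Zelik \cite{KISZ} from arrays of unstable vortices. In \cite{KISZ,Liu} the force acts directly on the unstable cells, and this limits the exponent. For $\nu=1$, a cell of size $\ell$ needs a force of size $\ell^{-3}$, so $\ell^{-2}$ cells cost $G\sim\ell^{-3}$. To reach the order $G$, the nonlinearity itself must carry a fixed fraction of the largest possible energy input to the scale $G^{-1/2}$.

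\subsection*{Main results. Main techniques}

We show that such a transfer occurs in a steady flow.

\begin{main}[Unstable steady states]\label{main1}
For every channel $\Sigma$ there are $c>0$ and $G_0$ with the following property. Given $\nu>0$, $\eta>0$ and $G\ge G_0$, there are a perforated channel $\OO\subset\Sigma$ with $|\Sigma\setminus\OO|<\eta$, a force $f\in C^\infty(\overline\OO)^2$ of Grashof number at most $G$, and a steady solution of \eqref{ns} whose linearization has at least $cG$ eigenvalues with real part larger than $c\nu G$.
\end{main}

Eigenvalues are always counted with algebraic multiplicity. Together with Lemma \ref{upper}, this determines the order of the largest attractor.

\begin{main}[Sharp order of the dimension]\label{main2}
Let $\Sigma$ be a channel. Let $D(G)$ be the supremum of $d_f(\A)$ over all perforated channels $\OO\subset\Sigma$ and all forces of Grashof number at most $G$. Then
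\[
cG\le D(G)\le C_0G,\qquad G\ge G_0.
\]
The same holds for the Hausdorff dimension.
\end{main}

The obstacles in these statements depend on $G$. In the class of sets covered by Lemma \ref{upper}, the exponent cannot be lowered for a fixed set either.

\begin{main}[A fixed open set]\label{main3}
Let $\nu>0$, and let $\varkappa(G)\to0$ as $G\to\infty$. There are an open set $\OO\subset\Sigma_0$ and forces $f_j$ with Grashof numbers $G_j\to\infty$ whose attractors satisfy
\[
d_f(\A_j)\ge\varkappa(G_j)\,G_j.
\]
\end{main}

The proof has three parts.

First, many tiny obstacles act on the fluid as a drag force $-\mu(x)u$ with a prescribed coefficient $\mu\ge0$. This is the homogenization effect of Cioranescu \& Murat \cite{CM}, Dal Maso \& Mosco \cite{DM} and Allaire \cite{Allaire}. It lets us design the velocity first and the domain afterwards. However, drag can only remove energy.

Second, we build a pump. We normalize $\nu=\eps^2$ and allow a force of size $\eps^2$, so that $G\sim\eps^{-2}$. Such a force sustains a row of counter-rotating vortices of size one, pressed against each other. The vorticity jumps across each contact line. There viscosity passes energy from the vortices to a stream of flux $\eps$ and raises its Bernoulli head by an amount of order $\eps$. The stream then drives a uniform flow of speed $\eps$ against a drag of size one, in a region of size one.

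Third, we shape this flow into a shear of wavelength $\eps$. Since drag does not reverse the flow, the instability of the shear is convective, and it need not produce unstable eigenvalues in a bounded region, cf.\ \cite{SS}. We therefore add periodic screens, which scatter the growing waves into long waves. These act upstream through the pressure. The effect is detected by the second derivative of the trace of the linearized semigroup with respect to the strength of the screens. This derivative grows exponentially in time, because the symbol of the Leray projection is singular at zero frequency. If there were only $o(\eps^{-2})$ unstable eigenvalues, it would grow polynomially. This step was suggested by Widom's observation \cite{Widom} that a singular symbol changes the eigenvalue distribution of large non-selfadjoint Toeplitz matrices.

Periodicity in $x_1$ is used to hold the vortices together, and the set in Main Theorem \ref{main3} has infinitely many components. We do not determine the optimal order for bounded domains of $\R^2$, nor for one fixed smooth domain.

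\subsection*{Organization of the paper}

Section \ref{sec2} collects known tools. In Section \ref{sec3} we introduce the equations with drag and pass from drag to obstacles. The pump is constructed in Section \ref{sec4}, and the unstable eigenvalues are counted in Section \ref{sec5}. The main theorems follow in Section \ref{sec6}.

\section{Preliminaries: attractors, traces and elliptic estimates}\label{sec2}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product of $L^2$, and we extend functions by zero to $\TT^2$. Let $V(\OO)$ and $H(\OO)$ be the closures in $H^1$ and in $L^2$ of the divergence-free fields in $C_c^\infty(\OO)^2$. For every open $\OO\subset\Sigma_0$, equations \eqref{ns} have a global attractor $\A\subset H(\OO)$, see \cite{Ilyin,Temam}. Its fractal dimension is
\[
d_f(\A)=\limsup_{r\to0}\frac{\log N(\A,r)}{-\log r},
\]
where $N(\A,r)$ is the least number of $L^2$-balls of radius $r$ that cover $\A$.

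Lemma \ref{upper} is usually stated for planar sets. The geometry enters its proof only through the Lieb-Thirring inequality
\[
\int\Big(\sum_{j\le n}|\phi_j|^2\Big)^2\le C\sum_{j\le n}\|\nabla\phi_j\|^2
\]
for orthonormal families, and its consequence $n^2\le C|\OO|\sum\|\nabla\phi_j\|^2$. This inequality holds in $H^1_0(\Sigma_0)^2$, by its periodic version \cite[Appendix]{Temam} and Poincar\'e's inequality.

Lower bounds come from unstable manifolds.

\begin{lemma}[\cite{BV,Temam}]\label{unstable}
Let $\OO$ be smooth. If the linearization at a steady solution has $N$ eigenvalues with positive real part, then $\A$ contains an $N$-dimensional $C^1$ manifold. Hence its Hausdorff and fractal dimensions are at least $N$.
\end{lemma}

We denote the singular values of an operator by $s_n$, and its trace and Hilbert-Schmidt norms by $\|\cdot\|_1$ and $\|\cdot\|_2$. The trace of a trace class operator is the sum of its eigenvalues, and the sum of their moduli is at most the trace norm \cite{Simon}.

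Two elliptic results will be needed.

\begin{lemma}[Carlen \& Loss \cite{CL}]\label{nash}
The nonnegative extremals of Nash's inequality $\|\psi\|^2\le C\|\nabla\psi\|\,\|\psi\|_{L^1}$ in $\R^2$ are the translates, dilates and positive multiples of a single radially decreasing function, which has compact support.
\end{lemma}

\begin{lemma}[Shahgholian \cite{Sh}]\label{c11}
Let $\psi\in C^2$ solve $\Delta\psi=F(x,\psi)$ in the unit disc, with $F$ Lipschitz. Suppose that $|\psi|$, $|F|$ and $|\nabla_xF|$ are at most $K$ and that $\partial_\psi F\ge-K$. Then $|\nabla^2\psi|\le C(K)$ in the concentric disc of radius $1/2$.
\end{lemma}

Note that Lemma \ref{c11} requires no upper bound on $\partial_\psi F$.

\section{The Navier-Stokes equations with drag}\label{sec3}

\subsection{Functional spaces}

Fix a channel $\Sigma$ and $\nu>0$. A \emph{drag} is a measurable function $\mu:\Sigma\to[0,\infty]$. With the convention $\infty\cdot0=0$, put
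\[
V_\mu=\Big\{w\in V(\Sigma):\int\mu|w|^2<\infty\Big\},\qquad
\mathfrak a_\mu(w,z)=\nu(\nabla w,\nabla z)+\int\mu\,w\cdot\bar z .
\]
Let $H_\mu$ be the closure of $V_\mu$ in $L^2$. We call $u\in V_\mu$ a \emph{steady state for $(\mu,f)$} if
\[
\mathfrak a_\mu(u,z)+((u\cdot\nabla)u,z)=(f,z),\qquad z\in V_\mu .
\]
Its linearization $\LL$ is the operator in the complexification of $H_\mu$ defined by
\[
-(\LL w,z)=\mathfrak a_\mu(w,z)+\big((u\cdot\nabla)w+(w\cdot\nabla)u,z\big),\qquad z\in V_\mu .
\]
It has compact resolvent and generates an analytic semigroup. Let $N(\LL,\sigma)$ be the number of its eigenvalues with real part larger than $\sigma$.

For $g\in H^{-1}(\Sigma)^2$, let $T_\mu g\in V_\mu$ be the solution of $\mathfrak a_\mu(T_\mu g,z)=(g,z)$, $z\in V_\mu$. The operators $T_\mu:H^{-1}\to H^1$ are bounded uniformly in $\mu$. By density and Rellich's theorem, the following are therefore equivalent:
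\begin{enumerate}[(i)]
\item $T_{\mu_n}\to T_\mu$ strongly on $L^2$;
\item $T_{\mu_n}\to T_\mu$ in the operator norm of $L^2$;
\item $T_{\mu_n}g_n\rightharpoonup T_\mu g$ in $H^1$ whenever $g_n\to g$ in $H^{-1}$.
\end{enumerate}
In this case we write $\mu_n\rightsquigarrow\mu$. We identify a perforated channel $\OO\subset\Sigma$ with the drag that equals $0$ in $\OO$ and $\infty$ outside. For this drag $V_\mu=V(\OO)$, and we recover \eqref{ns}.

\subsection{From drag to obstacles}

The next lemma is a variant of Allaire's theorem \cite{Allaire}. We include a proof because we need variable and unbounded coefficients.

\begin{lemma}[Homogenization]\label{homog}
For every drag $\mu$ there are perforated channels $\OO_n\subset\Sigma$ with $|\Sigma\setminus\OO_n|\to0$ and $\OO_n\rightsquigarrow\mu$.
\end{lemma}

\begin{proof}
Monotone convergence of the forms gives $\min(\mu,n)\rightsquigarrow\mu$. Bounded almost everywhere convergence of drags also implies $\rightsquigarrow$. By (ii) and a diagonal argument, we may thus assume that $\mu$ is continuous and positive on $\overline\Sigma$.

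Take a square grid of side $h$, and let $x^i$ be the centres of the cells contained in $\Sigma$. Let $D_i$ be the disc of radius $h^2$ about $x^i$. Define $\OO_h$ by removing the concentric discs of radii
\[
a_i=h^2e^{-\ell_i},\qquad \ell_i=\frac{4\pi\nu}{h^2\mu(x^i)} .
\]
In polar coordinates about $x^i$, a function $\psi=r\,k(\log r)\sin\theta$ satisfies
\begin{equation}\label{polar}
\int_{a_i<r<h^2}|\nabla^2\psi|^2=\pi\int_{\log a_i}^{\log h^2}\big((k''+k')^2+3k'^2\big)\dd t .
\end{equation}
If $k=k'=0$ at the lower end, the right side is at least $4\pi\int k'^2\ge4\pi k(\log h^2)^2/\ell_i$. Moreover, if $\psi$ is extended by zero to $r<a_i$, the mean of $\nabla\psi$ over $D_i$ is $k(\log h^2)e_2$.

Let $w_h\in V(\OO_h)$ and $w_h\rightharpoonup w$ in $H^1$. Let $m_i$ be the mean of $w_h$ over $D_i$. Apply the last observation to the two first angular harmonics of the stream function of $w_h$ in $D_i$. This gives
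\[
\nu\int_{D_i}|\nabla w_h|^2\ge h^2\mu(x^i)|m_i|^2 .
\]
The square of the difference between $m_i$ and the mean over the whole cell is at most $C\log(1/h)\int_{\rm cell}|\nabla w_h|^2$. Hence the step function with values $m_i$ tends to $w$ in $L^2$. Since $|\bigcup D_i|\to0$, the restriction of $\nabla w_h$ to the complement of $\bigcup D_i$ still tends weakly to $\nabla w$. Therefore
\[
\liminf_{h\to0}\nu\|\nabla w_h\|^2\ge\mathfrak a_\mu(w,w).
\]

Conversely, let $w\in C_c^\infty(\Sigma)^2$ be divergence free. Write $w=\nabla^\perp\psi_i$ in $D_i$, where $\nabla^\perp=(-\partial_2,\partial_1)$ and $\psi_i(x^i)=0$. Replace $w$ in $D_i$ by $\nabla^\perp(k_i(\log r)\psi_i)$. Here $k_i$ is the linear function rising from $0$ to $1$ on $[\log a_i,\log h^2]$, flattened on unit intervals at both ends. By \eqref{polar}, the linear part of $\psi_i$ contributes $(1+o(1))h^2\mu(x^i)|w(x^i)|^2$ to the energy. The remaining part has energy $O(h^4)$. We obtain $w_h\in V(\OO_h)$ with $w_h\rightharpoonup w$ and $\nu\|\nabla w_h\|^2\to\mathfrak a_\mu(w,w)$.

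The energies thus $\Gamma$-converge. So the minimizers $T_{\OO_h}g$ of $\frac\nu2\|\nabla w\|^2-(g,w)$ converge to $T_\mu g$.
\end{proof}

\begin{theorem}[Realization by obstacles]\label{realize}
Let $u$ be a Lipschitz steady state for $(\mu,f)$, with $f\in L^2$ and linearization $\LL$. Let $\sigma,\eta>0$. Then there are a perforated channel $\OO$ with $|\Sigma\setminus\OO|<\eta$, a force $f'\in C^\infty(\overline\OO)^2$ with $\|f'\|\le\|f\|+\eta$, and a steady solution of \eqref{ns} with force $f'$ whose linearization $\LL'$ satisfies $N(\LL',\sigma)\ge N(\LL,\sigma)$.
\end{theorem}

\begin{proof}
Take $\OO_n$ from Lemma \ref{homog}, a number $K>\|\nabla u\|_{L^\infty}$, and smooth $g_n\to f+Ku$ in $L^2$. The Galerkin method gives $u_n\in V(\OO_n)$, bounded in $H^1$, such that
\[
u_n=T_{\OO_n}\big(g_n-Ku_n-(u_n\cdot\nabla)u_n\big).
\]
These fields are smooth in $\overline{\OO_n}$. Along a subsequence, $u_n\to\tilde u$ weakly in $H^1$ and strongly in $L^4$, so the bracket converges in $H^{-1}$. By (iii), $\tilde u$ is a steady state for $(\mu,f-K(\tilde u-u))$. The difference $d=\tilde u-u$ satisfies
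\[
\mathfrak a_\mu(d,d)+K\|d\|^2=-((d\cdot\nabla)u,d),
\]
so $d=0$. Thus $u_n$ is a steady solution in $\OO_n$ with the force $g_n-Ku_n$, which tends to $f$ in $L^2$.

Let $\LL_n$ be its linearization. By Ladyzhenskaya's inequality there is $\Lambda$ such that $\Lambda-\LL_n$ and $\Lambda-\LL$ are uniformly coercive in $H^1$. Let $R_n$ and $R$ be their inverses, composed with the orthogonal projections from $L^2$. If $\varphi_n\rightharpoonup\varphi$ in $L^2$, then $w_n=R_n\varphi_n$ is bounded in $H^1$ and
\[
w_n=T_{\OO_n}\big(\varphi_n-\Lambda w_n-\nabla\cdot(u_n\otimes w_n+w_n\otimes u_n)\big).
\]
As before, (iii) gives $w_n\to R\varphi$ in $L^2$. Since $R$ is compact, it follows that $\|R_n-R\|\to0$. Isolated eigenvalues persist with their multiplicities, and any large $n$ will do.
\end{proof}

From now on $\nu=\eps^2$. Constants, including those in $O(\cdot)$, do not depend on $\eps$.

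\begin{definition}\label{adm}
A family of triples $(u,p,\mu)$, indexed by small $\eps$, is \emph{admissible} in $\Sigma$ if $u\in V(\Sigma)\cap H^2$, $p$ is Lipschitz, $\mu$ is a drag, $u=0$ on $\{\mu=\infty\}$, $\|\nabla u\|_{L^\infty}\le C$, and
\begin{equation}\label{resid}
\big|(u\cdot\nabla)u-\eps^2\Delta u+\nabla p+\mu u\big|\le C\eps^2\quad\text{a.e. on }\{\mu<\infty\}.
\end{equation}
\end{definition}

Elements of $V_\mu$ vanish on $\{\mu=\infty\}$, and \eqref{resid} gives $\mu u\in L^2$. Hence an admissible $u$ is a steady state for $(\mu,f)$ with $\|f\|\le C\eps^2$. Its Grashof number is at most $C\eps^{-2}$.

\section{Construction of a pump}\label{sec4}

In this section we construct an admissible family that contains a uniform stream of speed $\sim\eps$, driven by a pressure gradient $\sim\eps$. We work in the rectangle
\[
Q=(-1,1)\times(-1.1,1.1)
\]
with stream functions that are \emph{even}, meaning $\psi(-x)=\psi(x)$. At the end we reflect them oddly across the vertical sides.

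\subsection{A vortex pressed between two lines}

For $m>0$ let
\[
e(m)=\min\Big\{E(\psi):=\int_Q\big(\tfrac12|\nabla\psi|^2+\psi\big)\ :\ 0\le\psi\in H^1_0(Q),\ \int\psi^2=m\Big\}.
\]
By Steiner symmetrization, the set $\mathcal C_m$ of even minimizers is not empty. Every minimizer solves the obstacle problem
\begin{equation}\label{obst}
\Delta\psi=(1-\lambda\psi)1_{\{\psi>0\}},\qquad \lambda m=\int\big(|\nabla\psi|^2+\psi\big)\le2e(m).
\end{equation}
It is real analytic where it is positive. By odd reflection it is bounded in every $W^{2,s}(Q)$, $s<\infty$. In particular $\mathcal C_m$ is compact in $C^1(\overline Q)$.

\begin{lemma}[Contact]\label{contact}
For every $\eta_0>0$ there are $m$, $c>0$ and $r\in(0,0.1)$ such that every $\psi\in\mathcal C_m$ satisfies
\begin{enumerate}[(a)]
\item $\psi\ge c$ for $|x|\le0.99$, and $\psi<\eta_0$ for $|x|\ge1$;
\item $\partial_1\psi\ge c$ on $[-1,-1+r]\times[-r,r]$, and $\psi\ge c(1-|x_1|)$ for $|x_2|\le r$.
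\end{enumerate}
The ratio $e(m)/m$ is bounded independently of $\eta_0$.
\end{lemma}

\begin{proof}
Consider first the same problem in $\R^2$. Optimizing over the dilations $a\psi(ax)$ reduces it to Nash's inequality. By Lemma \ref{nash}, the minimum is $e_*(m)={\rm const}\cdot m^{2/3}$. It is attained exactly at the translates of one radial function, whose support has radius ${\rm const}\cdot m^{1/6}$. Let $m_0$ be the mass for which this radius is $1$, and let $Z$ be the corresponding centred minimizer. Then $e(m_0)=e_*(m_0)$, while $e(m)>e_*(m)$ for $m>m_0$. By compactness, the elements of $\mathcal C_m$ tend to $Z$ uniformly as $m\downarrow m_0$. This gives (a) and the last assertion.

We may assume that $\eta_0$ is small. Then $\psi=0$ for $|x|\ge1.01$. Indeed, suppose that $\psi(x^0)>0$ at such a point. The function $\psi-|x-x^0|^2/8$ is subharmonic in $\{\psi>0,\ |x-x^0|<0.01\}$, because $\Delta\psi\ge1/2$ there. It is positive at $x^0$ and nonpositive on the boundary of this set, which is impossible.

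The set $\{\psi>0\}$ is connected. In fact, each component contains a maximum point, where $\psi\ge1/\lambda$. For $m$ near $m_0$, all such points lie in one disc on which $\psi>0$.

Next we show that $\psi$ is nonincreasing in $|x_1|$ and in $|x_2|$. Take a horizontal or vertical line that avoids the origin. Let $\psi^*$ be the polarization of $\psi$: of two values at mirror points, it puts the larger on the side of the origin. This is again a minimizer. That side carries more than half of the mass of $\psi$, so $\psi^*=\psi>0$ on some open set. By analyticity the two functions agree on a component of $\{\psi>0\}\cap\{\psi^*>0\}$. Both vanish on its boundary, so this component is all of $\{\psi>0\}$. The masses are equal, so $\psi^*=\psi$. Since the line was arbitrary, the monotonicity follows.

Finally, suppose that some $\psi\in\mathcal C_m$ has $\nabla\psi=0$ on $\partial Q$. Multiplying \eqref{obst} by $x\cdot\nabla\psi$ gives $\int\psi=\lambda m/2$, and hence $e(m)=3\lambda m/4$. The inequality $e(t^2m)\le E(t\psi)$, valid for all minimizers, shows that $e$ is locally Lipschitz and that $e'(m)=\lambda/2$ where the derivative exists. Thus $e'=2e/(3m)$ at such $m$. If this held almost everywhere in an interval $(m_0,m_1)$, then $e=e_*$ there, which is false.

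So we can choose $m$ arbitrarily near $m_0$ such that no $\psi\in\mathcal C_m$ has vanishing gradient on $\partial Q$. The gradient does vanish on the horizontal sides. Monotonicity and evenness then give $\partial_1\psi(-1,0)>0$. Now (b) follows from compactness and from monotonicity in $|x_1|$.
\end{proof}

We fix a small $\eta_0$ and the corresponding $m$ and $r$.

\subsection{A vortex with variable Bernoulli head}

We now smooth the vorticity jump in \eqref{obst} over a layer $0\le\psi\le4\delta$, and let its profile vary along the layer. Choose smooth functions on $[0,\infty)$ as follows:
\begin{itemize}
\item $\Theta_0=0$ on $[0,1]$, $\Theta_0'>0$ on $(1,4)$, and $\Theta_0=1$ on $[4,\infty)$;
\item $\rho_1\ge0$ is supported in $[2,3]$ and is not identically zero;
\item $\rho_2\ge0$ is supported in $[0,3]$, and $\rho_2(s)=s$ on $[0,2]$.
\end{itemize}
Let $0<\beta_0\le\int\rho_1/\int\rho_2$. Let $\alpha_0$ be smooth and nonincreasing, equal to $1$ on $(-\infty,-0.1]$ and to $0$ on $[0.1,\infty)$. Let $\alpha_1,\beta_1$ be smooth, with $(\alpha_1,\beta_1)=(0,0)$ on $(-\infty,-r]$ and $(\alpha_1,\beta_1)=(1,0)$ on $[r,\infty)$. On the three consecutive thirds of $[-r,r]$ we require:
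\begin{enumerate}[(1)]
\item $\alpha_1=0$, and $\beta_1$ increases from $0$ to $\beta_0$;
\item $\beta_1=\beta_0$, and $\alpha_1$ increases from $0$ to $2$;
\item $\beta_1$ decreases to $0$, and $\alpha_1=1+\beta_1/\beta_0$.
\end{enumerate}
Put
\begin{align*}
\alpha(x)&=\alpha_0(x_1)\alpha_1(x_2)+\alpha_0(-x_1)\alpha_1(-x_2),\\
\beta(x)&=\alpha_0(x_1)\beta_1(x_2)+\alpha_0(-x_1)\beta_1(-x_2),\\
\Theta(x,s)&=\Theta_0(s)-\alpha(x)\rho_1(s)+\beta(x)\rho_2(s).
\end{align*}
We take $\rho_1$ and then $\beta_0$ so small that $\partial_s\Theta\ge c>0$ for $2\le s\le3$. Then $\Theta$ is even in $x$ and is nondecreasing in $s$, from $0$ to $1$. For $x_2\ge r$ we have $\alpha=\alpha_0(x_1)$ and $\beta=0$. For $x_1\le-0.1$ we have
\begin{equation}\label{ramp}
I(x_2,s):=\int_s^\infty\partial_2\Theta\dd s'=-\alpha_1'\int_s^\infty\rho_1+\beta_1'\int_s^\infty\rho_2\ \ge\ -C\,\partial_s\Theta .
\end{equation}
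This is clear for $s\ge2$. For $s\le2$ we have $I\ge0$ on the first and last thirds, and $\partial_s\Theta\ge\beta_0$ on the middle one.

Let $\psi=\psi_\delta$ minimize
\[
\int_Q\Big(\frac12|\nabla\psi|^2+\int_0^{|\psi|}\Theta(x,t/\delta)\dd t\Big)\dd x
\]
among even $\psi\in H^1_0(Q)$ with $\int(|\psi|-4\delta)_+^2=m$. We may take $\psi\ge0$. Since $\Theta$ is even in $x$,
\begin{equation}\label{semi}
\Delta\psi=F(x,\psi):=\Theta(x,\psi/\delta)-\lambda(\psi-4\delta)_+,\qquad0<\lambda\le2E(\psi)/m .
\end{equation}
The strong maximum principle gives $\psi>0$ in $Q$. The odd extension of $\psi$ solves an equation with Lipschitz right side, so it lies in $W^{3,s}_{\rm loc}$ for all $s<\infty$. Also, $\psi$ is smooth in $Q\cap\{\psi<4\delta\}$.

\begin{lemma}[Uniform bounds]\label{psi}
For small $\delta$, with constants independent of $\delta$:
\begin{enumerate}[(i)]
\item $\psi$ satisfies (a) and (b) of Lemma \ref{contact}, with a smaller $c$;
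\item $\psi\le4\delta$ for $|x|\ge1.01$;
\item $|\nabla\psi|+|\nabla^2\psi|\le C$;
\item $\partial_2\psi<0$ in $Q\cap\{x_2\ge0.7\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functional and the constraint differ from those defining $e(m)$ by $O(\delta)$, and $\psi_\delta$ is bounded in $W^{2,s}$. Hence the $C^1$-distance from $\psi_\delta$ to $\mathcal C_m$ tends to zero, which gives (i). For (ii), repeat the argument with $\psi-|x-x^0|^2/8$ on the set $\{\psi>4\delta\}$. Assertion (iii) is Lemma \ref{c11} for the odd extension of $\psi$, because $|\nabla_xF|\le C$ and $\partial_\psi F\ge-\lambda$.

For (iv), let $0.7\le h<1.1$. The mirror image of $Q\cap\{x_2>h\}$ in the line $x_2=h$ lies in $Q\cap\{x_2>0.3\}$. In this region $F$ is Lipschitz and independent of $x_2$. The method of moving planes, in the form of \cite{BN} which allows corners, shows that $\psi$ is strictly larger at the mirror point than at the original point. Hopf's lemma on the line $x_2=h$ gives (iv).
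\end{proof}

\subsection{The pressure and the drag}

Let $u=\nabla^\perp\psi$ and $s=\psi/\delta$. We link the two small parameters by
\[
\eps^2=M\delta^2,
\]
where $M$ is a large constant. Put $W(x,t)=\int_{4\delta}^tF(x,t')\dd t'$.

\begin{lemma}[Momentum balance]\label{balance}
If $M$ is large, there are $B\in C^1(Q)$ and a finite function $\mu\ge0$ such that $u$, $p=B-|u|^2/2$ and $\mu$ satisfy \eqref{resid} in $Q$. Moreover, $B=W(x,\psi)$ for $|x_2|\le0.9$, and $\mu=0$ where $\psi\ge4\delta$. Finally,
\begin{equation}\label{darcy}
\nabla B+\mu u=0\qquad\text{in }Q\cap\{x_2\ge r,\ \psi<\delta\}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{semi},
\begin{equation}\label{ident}
(u\cdot\nabla)u+\nabla p=\nabla B-F\nabla\psi,\qquad
\eps^2\Delta u=M\delta\,\partial_s\Theta\;u+O(\eps^2).
\end{equation}
We shall find $B$ and $\mu_1$ with $\nabla B-F\nabla\psi+\mu_1u=O(\delta^2)$. Then \eqref{resid} holds for
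\[
\mu=\mu_1+M\delta\,\partial_s\Theta ,
\]
and we must check that $\mu\ge0$.

If $B=W(x,\psi)$, then $\nabla B-F\nabla\psi=(\nabla_xW)(x,\psi)$. This vector vanishes unless $\psi\le3\delta$ and either $|x_1|\le0.1$ or $|x_2|\le r$. By Lemma \ref{psi}(i), it is supported in two \emph{side zones}, where $|x_2|\le r$ and $1-|x_1|\le C\delta$, and in two \emph{end zones}, where $|x_1|\le0.1$ and $|x_2|>0.9$. By evenness it suffices to treat the left and the upper zone. For $|x_2|\le0.9$ we take $B=W(x,\psi)$, and there we take $\mu_1=0$ outside the side zones.

\emph{The left zone.} Here $\partial_1\psi\ge c$. Also $|\partial_2\psi|\le C\delta$, by Lemma \ref{psi}(iii) and the boundary condition. Hence
\[
\nabla_xW=-\delta I e_2=-\frac{\delta I}{\partial_1\psi}\,u+O(\delta^2).
\]
We take $\mu_1=\delta I/\partial_1\psi$. This may be negative, but \eqref{ramp} gives $\mu\ge0$ once $M$ is large. It is here that the stream gains head.

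\emph{The upper zone.} By Lemma \ref{psi}(iv), a solution of $\dot x=\nabla\psi(x)$ that starts in $Q\cap\{x_2>0.8\}$ moves downwards. It stays in a compact subset of $Q$, so it reaches $x_2=0.8$ in finite time. Define $B$ in $Q\cap\{x_2\ge0.8\}$ by
\[
\nabla\psi\cdot\nabla B=F|\nabla\psi|^2,\qquad B=W(x,\psi)\ \text{ on }x_2=0.8 .
\]
Then $B-W(x,\psi)$ is the integral of $\nabla\psi\cdot\nabla_xW$ along these curves. It is smooth, and it vanishes for $x_2\le0.9$ and for $\psi\ge3\delta$. The vector $\nabla B-F\nabla\psi$ is orthogonal to $\nabla\psi$, so it equals $-\mu_1u$ for a smooth function $\mu_1$. Taking the curl, we get
\[
\nabla\psi\cdot\nabla\mu_1+F\mu_1=-u\cdot\nabla_x\Theta=-\rho_1(s)\,\alpha_0'(x_1)\,\partial_2\psi\le0 .
\]
Since $\mu_1=0$ at the end of each curve, $\mu_1\ge0$ along it.

Lastly, $F=\partial_s\Theta=0$ when $x_2\ge r$ and $s<1$. This gives \eqref{darcy}.
\end{proof}

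\subsection{A uniform stream}

We fix $M$. It remains to redirect the slow flow outside the vortex.

\begin{theorem}[The pump]\label{pump}
For every channel $\Sigma$ and every $U_0>0$ there are an open rectangle $\mathcal R\subset\Sigma$, independent of $\eps$, and an admissible family with
\[
u=\eps U_0e_1,\qquad\nabla p=-4\eps e_1,\qquad\mu=4/U_0\qquad\text{in }\mathcal R .
\]
Moreover, $\mu=0$ on a fixed disc outside $\mathcal R$.
\end{theorem}

\begin{proof}
It suffices to treat $\Sigma_0$. Indeed, for an integer $n$ the triple $(n^{-1}u(nx),\,n^{-2}p(nx),\,\mu(nx))$ has the same properties in a channel $n$ times thinner, with $\eps/n$ in place of $\eps$. We translate it into $\Sigma$ and put $u=0$, $\mu=\infty$ in the rest of $\Sigma$.

We modify the flow of Lemma \ref{balance} in $Q^+=Q\cap\{x_2\ge0.7\}$, and symmetrically in $-Q^+$. Write $\phi=\psi/\delta$ and $d(x)=\dist(x,\partial Q)$.

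\emph{Step 1. The slow flow.} By Lemma \ref{psi}(ii), $\phi$ is subharmonic and at most $4$ in $\{x_2\ge0.5,\ d\le0.05\}$. It vanishes on $\partial Q$. A barrier gives $\phi\le Cd$ in the part of this set where $x_2\ge0.6$. For $x_2>r$, the function $\phi$ is harmonic wherever $\phi<1$. Hence there is a fixed $d_0>0$ such that $\phi<1$ in
\[
\mathcal N=Q^+\cap\{d<d_0\},
\]
and all derivatives of $\phi$ are bounded there uniformly in $\delta$.

The function $\min(\phi,1)$ is superharmonic in $Q\cap\{x_2>r\}$ and equals $1$ where $|x|\le0.99$. So there is a fixed $s_0>0$ with $\phi>2s_0$ in $Q^+\setminus\mathcal N$. Then we fix a small $d_1>0$ such that $\phi\le s_0$ in $Q^+\cap\{d\le2d_1\}$.

\emph{Step 2. The new stream function.} Let $s_1=3s_0/2$. Choose smooth functions $\gamma,g,g_0,\chi$ such that:
\begin{itemize}
\item $\gamma=s_1$ on $[0,s_0]$, $\gamma'>0$ on $(s_0,\infty)$, and $\gamma(s)=s$ for $s\ge2s_0$;
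\item $g$ is odd and equals $1$ on $[d_1,\infty)$;
\item $g_0$ is nondecreasing, vanishes near $0$, equals $1$ on $[d_1,\infty)$, and has slope $U_0\sqrt M/s_1$ on some interval;
\item $\chi(x_2)=0$ for $x_2\le0.7$, and $\chi(x_2)=1$ for $x_2\ge0.8$.
\end{itemize}
In $Q^+$ put $\tilde u=\delta\nabla^\perp\tilde\phi$, where
\[
\tilde\phi=(1-\chi)\phi+\chi\Big(\gamma(\phi)+s_1\big[g(1+x_1)g(1-x_1)g_0(1.1-x_2)-1\big]\Big).
\]
We have $\tilde\phi=\phi$ outside $\mathcal N$. The function $\tilde\phi$ vanishes near the top of $Q$, and its odd extension across the vertical sides is smooth near $\partial Q$. In $\mathcal N$, the field $\tilde u$ and its derivatives are $O(\eps)$. So $(\tilde u\cdot\nabla)\tilde u$, $\nabla|\tilde u|^2$ and $\eps^2\Delta\tilde u$ are $O(\eps^2)$ there. With $\tilde p=\tilde B-|\tilde u|^2/2$, we therefore only need
\begin{equation}\label{darcy2}
\nabla\tilde B+\tilde\mu\tilde u=0\qquad\text{in }\mathcal N\cap\{\tilde\mu<\infty\}.
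\end{equation}

\emph{Step 3. The new pressure and drag.} In $\mathcal N\cap\{x_2\le0.9\}$, the function $B=W(x,\psi)$ equals a constant $B_+$ on the left and a constant $B_-$ on the right, and
\[
B_+-B_-=\delta\int\rho_1 .
\]
Choose a smooth nonincreasing function $B_0(x_1)$, equal to $B_+$ for $x_1\le-1/2$ and to $B_-$ for $x_1\ge1/2$. We can arrange that $B_0'=-4\eps$ on an interval independent of $\eps$.

In $\mathcal N\cap\{x_2<0.8\}$ take $\tilde B=B$ and $\tilde\mu=0$. For $x_2\ge0.8$ take $\tilde B=B_0$ where $d\le d_1$ and $\tilde B=B$ where $d\ge2d_1$, and interpolate in between with a cutoff function of $d$. This agrees with $B$ for $x_2\le0.9$. The region $x_2\ge0.8$ consists of three parts.
\begin{itemize}
\item Where $\phi>s_0$, we have $\tilde B=B$ and $\tilde u=\gamma'(\phi)u$. Take $\tilde\mu=\mu/\gamma'(\phi)$ and use \eqref{darcy}.
\item Where $\phi\le s_0$ and $d\ge d_1$, we have $\tilde u=0$. Take $\tilde\mu=\infty$.
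\item Where $d<d_1$, take $\tilde\mu=0$ if $|x_1|\ge1/2$. If $|x_1|<1/2$, then $\tilde u=\delta s_1g_0'(1.1-x_2)e_1$. Take $\tilde\mu=-B_0'/(\delta s_1g_0')$ where $g_0'>0$, and $\tilde\mu=\infty$ elsewhere.
\end{itemize}
In each case \eqref{darcy2} holds and $\tilde\mu\ge0$. The last part contains the required rectangle $\mathcal R$.

Finally, reflect the stream function oddly, and the pressure and the drag evenly, across $x_1=\pm1$. The result has period $4$ in $x_1$. For $|x_2|\ge1.1$ put $u=0$ and $\mu=\infty$, and extend the pressure as a Lipschitz function. By Lemma \ref{psi}(iii), the family is admissible.
\end{proof}

\section{The destabilizing effect of the pressure}\label{sec5}

We now insert a fine shear and a system of screens into $\mathcal R$ and count the unstable eigenvalues. We begin with the periodic model, which fixes the parameters.

\subsection{Growth of a trace for the periodic shear}

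For $U_0\ge4$ let
\[
U(y)=U_0+2\sin y,\qquad\mu^0(y)=\frac{4-2\sin y}{U(y)} .
\]
We linearize about the flow $U(y)e_1$, with viscosity $1$ and drag $\mu^0$, and consider Bloch waves $e^{i(kx+\kappa y)}w(y)$. Here $w\in\mathcal H=L^2(\R/2\pi\Z;\C^2)$ and $|\kappa|\le1/2$. Write $\zeta=(k,\kappa)$ and $\zeta_j=(k,\kappa+j)$. The Leray projection $P(\zeta)$ multiplies the $j$-th Fourier coefficient of $w$ by the matrix
\[
P_j(\zeta)={\rm Id}-\frac{\zeta_j\zeta_j^T}{\zeta_j^T\zeta_j}.
\]
The linearized semigroup, composed with this projection, is
\[
S(t,\zeta)=e^{-iU_0kt}e^{t\MM(\zeta)}P(\zeta),
\]
where
\[
\MM(\zeta)=(\partial_y+i\kappa)^2-k^2-P(\zeta)\big[2ik\sin y+2\cos y\;e_1e_2^T+\mu^0\big]P(\zeta).
\]
These formulas also make sense for complex $k$. For $q>0$ and $\bq=(q,0)$ define
\begin{equation}\label{defJ}
\JJ(t)=\int_0^t\int_{\R\times[-\frac12,\frac12]}\Tr\big[U^{-1}S(t-r,\zeta)\,U^{-1}S(r,\zeta+\bq)\big]\dd\zeta\dd r .
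\end{equation}

\begin{lemma}[Exponential growth]\label{growth}
There are $U_0$ and $q$, with $1/q$ an integer, such that
\[
\limsup_{t\to\infty}t^{-1}\log|\JJ(t)|>0 .
\]
\end{lemma}

\begin{proof}
Let $\MM_\infty$ denote $\MM$ without the term $\mu^0=O(1/U_0)$. It does not depend on $U_0$. We use the cone
\[
\Gamma=\big\{(k'-\tfrac i2\sqrt{k'^2+\kappa^2},\ \kappa):(k',\kappa)\in\R^2\setminus\{0\}\big\}.
\]

\emph{Step 1. Long waves.} Let $\zeta\to0$ along a real ray or a ray of $\Gamma$. Then $P_0(\zeta)$ is constant, and $P_j(\zeta)\to e_1e_1^T$ uniformly in $j\ne0$. In the limit, $\MM_\infty-\partial_y^2$ annihilates the modes $j\ne0$ and maps the mode $0$ to the modes $\pm1$. So the limit operator is triangular, with spectrum $\{-j^2:j\in\Z\}$.

On the ray $\kappa=0$ we have $P_0=e_2e_2^T$, and $\MM_\infty(\bq)$ is analytic in $q$ near $0$. On the range of $P(\bq)$ it has a simple eigenvalue $\sigma_0=O(q)$. The rest of its spectrum in $\mathcal H$ lies in $\{\re\lambda\le0\}$. Let $E_0$ be the rank one spectral projection of $\sigma_0$. Its compression to the mode $j=0$ is $\theta\,e_2e_2^T$, and $\theta\to1$ as $q\to0$ by triangularity.

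We compute $\sigma_0$, as in the classical work of Meshalkin \& Sinai \cite{MS}. The stream function $\varphi=1+q\varphi_1+O(q^2)$ of the eigenvector, normalized to have mean $1$, solves
\[
\sigma_0\Delta_q\varphi=\Delta_q^2\varphi-2iq\sin y\,(\Delta_q+1)\varphi,\qquad\Delta_q=\partial_y^2-q^2 .
\]
The terms of order $q$ give $\varphi_1=2i\sin y$. Averaging in $y$ gives
\[
-\sigma_0q^2=q^4+2iq^3\langle\varphi\sin y\rangle=-q^4+O(q^5).
\]
We fix a small $q$, the reciprocal of an integer, with $\re\sigma_0>0$ and $\theta\ne0$. Put $\omega=\re\sigma_0/4$.

By perturbation theory there is $r_0\in(0,q/2)$ such that the following holds for all large $U_0$ and all $\zeta\in\Gamma$ with $|\re\zeta|\le r_0$. The operator $\MM(\zeta+\bq)$ has a simple eigenvalue $\sigma(\zeta)$ with $|\sigma(\zeta)-\sigma_0|\le\omega$. This eigenvalue and its projection $E(\zeta)$ are analytic in a fixed neighbourhood of $\zeta=0$, with uniform bounds. Furthermore,
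\begin{equation}\label{rest}
\|e^{t\MM(\zeta)}\|+\|e^{t\MM(\zeta+\bq)}({\rm Id}-E(\zeta))\|\le Ce^{\omega t},\qquad t\ge0 .
\end{equation}
For $t\ge1$ the same bound holds in trace norm, by parabolic smoothing.

\emph{Step 2. Shift of the contour.} For each $\kappa\ne0$ we move the $k$-integration in \eqref{defJ} to the curve $k=k'-i\ell$, where
\[
\ell=\tfrac12\min\big\{r_0,\ \dist\big((k',\kappa),\{0,-\bq\}\big)\big\}.
\]
During this deformation $\re(\zeta_j^T\zeta_j)\ge\frac34|\re\zeta_j|^2$, and likewise for $\zeta+\bq$. So the projections stay bounded and analytic in $k$. The energy estimate bounds $e^{t\MM(\zeta)}$ and $e^{t\MM(\zeta+\bq)}$ by $Ce^{C_1t-k'^2t/2}$, in operator norm for $t\ge0$ and in trace norm for $t\ge1$. The constant $C_1$ does not depend on $U_0$. For $t\ge2$ the deformation is thus justified by Cauchy's theorem.

On the new contour, the product of the two scalar factors in \eqref{defJ} has modulus $e^{-U_0\ell t}$. If $U_0r_0>2C_1$, the points at distance at least $r_0$ from $0$ and $-\bq$ contribute $O(1)$. The substitution $(\zeta,r)\mapsto(-\bar\zeta-\bq,\,t-r)$ shows that the two remaining discs give complex conjugate contributions. Hence
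\begin{equation}\label{twodiscs}
\JJ(t)=2\re\JJ_0(t)+O(1),
\end{equation}
where $\JJ_0$ is the integral over $\Gamma_0=\Gamma\cap\{|\re\zeta|\le r_0\}$.

\emph{Step 3. Asymptotics.} Put $\Lambda(\zeta)=\sigma(\zeta)-iU_0(k+q)$. Using \eqref{rest} and integrating in $r$, we find
\[
\JJ_0(t)=\int_{\Gamma_0}e^{t\Lambda(\zeta)}\Phi(\zeta)\dd k\dd\kappa+O(te^{\omega t}),
\]
where
\[
\Phi(\zeta)=\Tr\big[U^{-1}\big(\sigma(\zeta)-iqU_0-\MM(\zeta)\big)^{-1}P(\zeta)\,U^{-1}E(\zeta)\big].
\]
The function $\Phi$ is bounded and has radial limits $\Phi_0(\zeta)=\lim_{s\downarrow0}\Phi(s\zeta)$. For large $U_0$ we have $\re(\Lambda(\zeta)-\Lambda(0))\le-U_0|\re\zeta|/4$ on $\Gamma_0$. Replace $\zeta$ by $\zeta/(U_0t)$. Since $\re\Lambda(0)\ge3\omega$, dominated convergence gives
\[
\lim_{t\to\infty}(U_0t)^2e^{-t\Lambda(0)}\JJ_0(t)=K(U_0):=\int_\Gamma e^{-ik+\nabla\sigma(0)\cdot\zeta/U_0}\,\Phi_0(\zeta)\dd k\dd\kappa .
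\]

It remains to see that $K(U_0)\ne0$. Let $U_0\to\infty$. Then $U_0U^{-1}\to1$ and $E(0)\to E_0$. The resolvent in $\Phi_0$, multiplied by $-iqU_0$, is uniformly bounded and tends strongly to the identity. Since $e_2^TP_0(\zeta)e_2=1-\kappa^2/(k^2+\kappa^2)$, we obtain, with bounded convergence,
\[
-iqU_0^3\,\Phi_0(\zeta)\to{\rm const}-\theta\,\frac{\kappa^2}{k^2+\kappa^2}.
\]
For fixed $\kappa\ne0$, the integrals along $\Gamma$ are
\[
\int e^{-ik}\dd k=0,\qquad\int e^{-ik}\frac{\kappa^2}{k^2+\kappa^2}\dd k=\pi|\kappa|e^{-|\kappa|}.
\]
Hence $-iqU_0^3K(U_0)\to-2\pi\theta\ne0$. Fix $U_0$ so large that $K(U_0)\ne0$ and $\Lambda(0)\notin\R$. The lemma now follows from \eqref{twodiscs}.
\end{proof}

We fix these $q$ and $U_0$. From now on $\eps$ takes only the values
\begin{equation}\label{epsn}
\eps=\frac{2q}{\pi n},\qquad n\in\mathbb N,
\end{equation}
so that $\sin(x_2/\eps)$ and $\cos(qx_1/\eps)$ are functions on $\TT^2$.

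\subsection{The shear and the screens}

Take the family of Theorem \ref{pump}. Fix $a,b\in C_c^\infty(\mathcal R;[0,1])$ such that $b\not\equiv0$ and $a=1$ near the support of $b$. For $\tau\in[-1,1]$ we redefine the triple in $\mathcal R$ by
\begin{align*}
u&=\eps U_0e_1+2\eps^2\nabla^\perp\big(a\cos(x_2/\eps)\big),\\
p_\tau&=p-\tau\eps^2q^{-1}b\sin(qx_1/\eps),\\
\mu_\tau&=\frac{4-2a\sin(x_2/\eps)+\tau b\cos(qx_1/\eps)}{U_0+2a\sin(x_2/\eps)}>0 .
\end{align*}
In $\mathcal R$ we have $\nabla u=O(1)$, $(u\cdot\nabla)u=O(\eps^2)$, and
\begin{align*}
u&=\eps\big(U_0+2a\sin(x_2/\eps)\big)e_1+O(\eps^2),\\
-\eps^2\Delta u+\nabla p_\tau&=\eps\big(2a\sin(x_2/\eps)-4-\tau b\cos(qx_1/\eps)\big)e_1+O(\eps^2).
\end{align*}
So $(u,p_\tau,\mu_\tau)$ is admissible, uniformly in $\tau$.

The space $H_{\mu_\tau}$ does not depend on $\tau$. Let $\Pi$ be the orthogonal projection of $L^2(\TT^2;\C^2)$ onto it. The linearization at $u$ is
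\[
\LL_\tau=\LL_0-\tau\,\Pi\,bX,\qquad X=\frac{\cos(qx_1/\eps)}{U(x_2/\eps)} .
\]
We use this formula also for complex $\tau$, and we put $S_\tau(t)=e^{t\LL_\tau}\Pi$.

Let $P$ be the Leray projection on $\TT^2$, with constant fields included in its range. The periodic model on $\TT^2$ has the semigroup $S^{\rm per}(t)=e^{tP\mathcal D}P$, where
\[
\mathcal D=\eps^2\Delta-\mathcal B,\qquad\mathcal Bw=\eps U\partial_1w+U'w_2e_1+\mu^0w,
\]
and $U$, $U'$, $\mu^0$ are evaluated at $x_2/\eps$. On fields supported in $\operatorname{supp}b$, the operator $\LL_0$ acts as $\Pi\mathcal D$.

\begin{lemma}[Singular values]\label{sing}
Let $S$ be $S^{\rm per}$, or $S_\tau$ with $|\tau|\le2$. Then $s_n(S(t))\le e^{Ct-c\eps^2nt}$. In particular,
\[
\|S(t)\|_1+\|S(t)\|_2^2\le Ce^{Ct}\eps^{-2}t^{-1}.
\]
\end{lemma}

\begin{proof}
The transport term is skew, $\nabla u$ is bounded, and the real part of the drag is nonnegative. Hence the generator satisfies $\re(\LL w,w)\le-\eps^2\|\nabla w\|^2+C\|w\|^2$. Every orthonormal family on $\TT^2$ satisfies $\sum_{j\le n}\|\nabla\phi_j\|^2\ge cn^2-Cn$. Liouville's formula for $n$-dimensional volumes \cite{Temam} now gives $s_1\cdots s_n\le e^{t(Cn-c\eps^2n^2)}$.
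\end{proof}

\subsection{Localization of the trace}

For operators depending on $\eps$, we write $A\approx A'$ if $\eps\|A-A'\|_2\to0$.

\begin{lemma}[Localization]\label{local}
For every $t>0$,
\[
S_0(t)\,b\approx b\,S^{\rm per}(t)\approx S^{\rm per}(t)\,b .
\]
\end{lemma}

\begin{proof}
We use the following observation. Consider a product of uniformly bounded operators, one of which has Hilbert-Schmidt norm $O(1/\eps)$. The product is $\approx0$ if another factor tends to zero in norm, or if another factor is a compact operator independent of $\eps$. For the latter case, split that factor into a finite rank part and a small part.

For a divergence-free field $w$, let $\psi_w$ be its stream function in $\mathcal R$, with mean zero. Put
\[
Yw=\nabla^\perp(b\psi_w)=bw+Kw,\qquad Kw=\psi_w\nabla^\perp b .
\]
The operator $K$ is bounded from $L^2$ to $H^1$. The commutator $[Y,\Delta]$ is bounded from $H^1$ to $L^2$. Moreover $YP=Pb+K'$, where $K'=[b,P]+KP$ is compact. None of these operators depends on $\eps$.

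For smooth $w$, the field $Yw$ lies in the domain of $\LL_0$ and $\LL_0Yw=\Pi\mathcal DYw$. Since $S_0=S_0P$, Duhamel's formula gives
\begin{equation}\label{duh}
YS^{\rm per}(t)-S_0(t)YP=\int_0^tS_0(t-r)\,\mathcal E\,S^{\rm per}(r)\dd r,
\end{equation}
where, on divergence-free fields,
\[
\mathcal E=YP\mathcal D-P\mathcal DY=\eps^2[Y,\Delta]-K'\mathcal B-P[b,\mathcal B]+P\mathcal BK .
\]
Here $[b,\mathcal B]=O(\eps)$. The operator $\mathcal BK$ is a uniformly bounded operator times $K$, plus $O(\eps)$. In the variable $x/\eps$ the coefficients of $\mathcal D$ are bounded, so
\[
\eps\|\nabla S^{\rm per}(r)\|+\|\mathcal BS^{\rm per}(r)\|\le C_t\,r^{-1/2},\qquad0<r\le t .
\]
For $r\le t/2$ the factor $S_0(t-r)$ has Hilbert-Schmidt norm $O(1/\eps)$. For $r\ge t/2$ we split off a factor $S^{\rm per}(t/4)$ on the right. By the observation, the integrand in \eqref{duh} is $\approx0$ for each $r$. Its Hilbert-Schmidt norm is at most $C_t\eps^{-1}r^{-1/2}$, so the integral is $\approx0$ too.

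Since $YS^{\rm per}(t)\approx bS^{\rm per}(t)$ and $S_0(t)YP\approx S_0(t)b$, the first relation follows. The same argument with $S^{\rm per}$ in place of $S_0$ gives the second.
\end{proof}

For $t\ge1$ define
\[
\mathcal F_{\eps,t}(\tau)=\eps^2\Tr S_\tau(t).
\]
The operator $S_\tau(t)$ is analytic in $\tau$ in the operator norm. By Lemma \ref{sing}, it is bounded in trace norm for $|\tau|\le2$. So $\mathcal F_{\eps,t}$ is analytic in that disc, and
\begin{equation}\label{complex}
|\mathcal F_{\eps,t}(\tau)|\le Ce^{Ct},\qquad|\tau|\le2 .
\end{equation}

\begin{lemma}[Second variation]\label{second}
For every $t\ge2$,
\[
\lim_{\eps\to0}\mathcal F_{\eps,t}''(0)=\frac{\|b\|^2}{8\pi^2}\;t\,\JJ(t).
\]
\end{lemma}

\begin{proof}
The Dyson expansion, cyclicity of the trace and the symmetry $r\leftrightarrow t-r$ give
\[
\mathcal F_{\eps,t}''(0)=t\,\eps^2\int_0^t\Tr\big[XS_0(t-r)b\;XS_0(r)b\big]\dd r .
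\]
The trace is $O(\eps^{-2})$ uniformly in $r$. For $0<r<t$, Lemmas \ref{sing} and \ref{local} show that it equals
\[
\Tr\big[b^2XS^{\rm per}(t-r)XS^{\rm per}(r)\big]+o(\eps^{-2}).
\]
The operator following $b^2$ commutes with the translations by the lattice $(2\pi\eps/q)\Z\times2\pi\eps\Z$. We may therefore replace $b^2$ by its average over these translations. This average tends uniformly to $\|b\|^2/|\TT^2|$.

Now decompose into Bloch waves. The parameters $\zeta$ form a lattice of density $|\TT^2|/(2\pi\eps)^2$, and
\[
\Tr\big[XS^{\rm per}(t-r)XS^{\rm per}(r)\big]=\frac14\sum_\pm\sum_\zeta\Tr\big[U^{-1}S(t-r,\zeta)U^{-1}S(r,\zeta\pm\bq)\big],
\]
with $P_0(0)={\rm Id}$. The summands are bounded, continuous in $\zeta$ except at two points, and of Gaussian decay in $k$. So the Riemann sums converge. After integration in $r$ the two signs contribute equally, as one sees by shifting $\zeta$ and exchanging $r$ with $t-r$. This gives the formula.
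\end{proof}

\subsection{The number of unstable eigenvalues}

\begin{theorem}[Many unstable eigenvalues]\label{count}
There is $c>0$ with the following property. For every small $\eps$ of the form \eqref{epsn} there is $\tau\in[-1,1]$ with
\[
N(\LL_\tau,c)\ge c\,\eps^{-2}.
\]
\end{theorem}

\begin{proof}
Suppose not. Then there are $\eps_n\to0$ and $c_n\to0$ such that, for $\eps=\eps_n$,
\[
N(\LL_\tau,c_n)\le c_n\eps_n^{-2}\qquad\text{for all }\tau\in[-1,1].
\]
Let $\lambda_j$ be the eigenvalues of $\LL_\tau$. By Lemma \ref{sing}, $\re\lambda_j\le C$ and $\sum e^{\re\lambda_j}\le\|S_\tau(1)\|_1\le C\eps^{-2}$. Since $\Tr S_\tau(t)=\sum e^{t\lambda_j}$, we get
\[
|\mathcal F_{\eps_n,t}(\tau)|\le Ce^{c_n(t-1)}+c_ne^{Ct},\qquad\tau\in[-1,1].
\]
Fix $t\ge2$. For all large $n$ the right side is at most a constant $C_2$, and $C_2$ \emph{does not depend on $t$}.

By \eqref{complex}, the Taylor polynomial of $\mathcal F_{\eps_n,t}$ at $0$ of some degree $D\in[2,C_3t]$ differs from $\mathcal F_{\eps_n,t}$ by at most $1$ on $[-1,1]$. Markov's inequality for polynomials, applied twice, gives
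\[
|\mathcal F_{\eps_n,t}''(0)|\le D^4(C_2+1).
\]
Let $n\to\infty$. Lemma \ref{second} yields $|\JJ(t)|\le Ct^3$ for all $t\ge2$. This contradicts Lemma \ref{growth}.
\end{proof}

\section{The dimension of the attractor}\label{sec6}

\begin{proof}[Proof of Main Theorem \ref{main1}]
Let $\eps$ be small and of the form \eqref{epsn}. Theorem \ref{count} gives a Lipschitz steady state with drag, with viscosity $\eps^2$, with $\|f\|\le C\eps^2$, and with at least $c\eps^{-2}$ eigenvalues of real part larger than $c$. By Theorem \ref{realize}, the same is true, with a larger $C$, for a steady solution of \eqref{ns} with a smooth force in a perforated channel with $|\Sigma\setminus\OO|<\eta$. Its Grashof number is at most $C_4\eps^{-2}$.

Given a large $G$, take the smallest $\eps$ of the form \eqref{epsn} with $C_4\eps^{-2}\le G$. Then $\eps^{-2}\ge G/(4C_4)$. To pass to the viscosity $\nu$, multiply the velocity by $\nu\eps^{-2}$ and the force by $\nu^2\eps^{-4}$. This leaves the Grashof number unchanged and multiplies the eigenvalues by $\nu\eps^{-2}$.
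\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main2}]
The upper bound is Lemma \ref{upper}. The lower bound follows from Main Theorem \ref{main1} and Lemma \ref{unstable}.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main3}]
Take channels $\Sigma_j\subset\Sigma_0$, $j\ge1$, with disjoint closures. By Main Theorem \ref{main1} and Lemma \ref{unstable}, there are constants $c_j>0$ with the following property. For arbitrarily large $N_j$, there are a perforated channel $\OO_j\subset\Sigma_j$ and a force $f_j$ with $c_j\|f_j\|/\nu^2\le N_j$ whose attractor has dimension at least $N_j$. Choose $N_j\ge j$ so large that $\varkappa\le c_j/|\Sigma_0|$ on $[N_j/C_0,\infty)$.

Let $\OO=\bigcup_j\OO_j$, and extend $f_j$ by zero. The attractor $\A_j$ in $\OO$ contains the attractor in $\OO_j$, so $d_f(\A_j)\ge N_j$. Lemma \ref{upper} gives $G_j\ge N_j/C_0$. Hence $G_j\to\infty$ and
\[
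\varkappa(G_j)\,G_j\le\frac{c_j}{|\Sigma_0|}\cdot\frac{|\OO|\,\|f_j\|}{\nu^2}\le N_j\le d_f(\A_j).\qedhere
\]
\end{proof}

\begin{remark}
The drag vanishes on a fixed disc. By the norm convergence in Lemma \ref{homog}, the first Stokes eigenvalue $\lambda_1$ of the domains in Main Theorem \ref{main1} can therefore be kept bounded as $G\to\infty$. For these domains, $G$ is comparable to the other common Grashof number $\|f\|/(\nu^2\lambda_1)$. The lower bound in Main Theorem \ref{main2} also holds for the dimension in $H^2$ studied in \cite{CLX}, since that norm is stronger.
\end{remark}

\begin{remark}
In Main Theorem \ref{main1} the real parts of the unstable eigenvalues add up to at least $c^2\nu G^2$. Thus the bound of Ruelle \cite{Ruelle} and Lieb \cite{Lieb} on the sum of the positive Lyapunov exponents, which is $C\nu G^2$ in a given channel, is of sharp order as well.
\end{remark}

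\begin{thebibliography}{99}

\bibitem{Allaire} G. Allaire, Homogenization of the Navier-Stokes equations in open sets perforated with tiny holes I, \emph{Arch. Rational Mech. Anal.} 113 (1991), 209--259.

\bibitem{BV} A. V. Babin and M. I. Vishik, \emph{Attractors of Evolution Equations}, North-Holland, 1992.

\bibitem{BN} H. Berestycki and L. Nirenberg, On the method of moving planes and the sliding method, \emph{Bol. Soc. Brasil. Mat.} 22 (1991), 1--37.

\bibitem{CL} E. A. Carlen and M. Loss, Sharp constant in Nash's inequality, \emph{Internat. Math. Res. Notices} (1993), 213--215.

\bibitem{CI} V. V. Chepyzhov and A. A. Ilyin, On the fractal dimension of invariant sets; applications to Navier-Stokes equations, \emph{Discrete Contin. Dyn. Syst.} 10 (2004), 117--135.

\bibitem{CM} D. Cioranescu and F. Murat, Un terme \'etrange venu d'ailleurs, in \emph{Nonlinear Partial Differential Equations and Their Applications, Coll\`ege de France Seminar II}, Pitman, 1982.

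\bibitem{CF} P. Constantin and C. Foias, Global Lyapunov exponents, Kaplan-Yorke formulas and the dimension of the attractors for 2D Navier-Stokes equations, \emph{Comm. Pure Appl. Math.} 38 (1985), 1--27.

\bibitem{CFT} P. Constantin, C. Foias and R. Temam, On the dimension of the attractors in two-dimensional turbulence, \emph{Physica D} 30 (1988), 284--296.

\bibitem{CLX} H. Cui, H. Liu and J. Xin, $(H,H^2)$-smoothing effect of Navier-Stokes equations with additive white noise on two-dimensional torus, arXiv:2508.18745.

\bibitem{DM} G. Dal Maso and U. Mosco, Wiener's criterion and $\Gamma$-convergence, \emph{Appl. Math. Optim.} 15 (1987), 15--63.

\bibitem{Ilyin} A. A. Ilyin, Attractors for Navier-Stokes equations in domains with finite measure, \emph{Nonlinear Anal.} 27 (1996), 605--616.

\bibitem{KISZ} A. Kostianko, A. Ilyin, D. Stone and S. Zelik, Multi-vortices and lower bounds for the attractor dimension of 2D Navier-Stokes equations, preprint, 2025.

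\bibitem{Lieb} E. H. Lieb, On characteristic exponents in turbulence, \emph{Comm. Math. Phys.} 92 (1984), 473--480.

\bibitem{Liu} V. X. Liu, A sharp lower bound for the Hausdorff dimension of the global attractors of the 2D Navier-Stokes equations, \emph{Comm. Math. Phys.} 158 (1993), 327--339.

\bibitem{MS} L. D. Meshalkin and Ya. G. Sinai, Investigation of the stability of a stationary solution of a system of equations for the plane movement of an incompressible viscous liquid, \emph{J. Appl. Math. Mech.} 25 (1961), 1700--1705.

\bibitem{Ruelle} D. Ruelle, Large volume limit of the distribution of characteristic exponents in turbulence, \emph{Comm. Math. Phys.} 87 (1982), 287--302.

\bibitem{SS} B. Sandstede and A. Scheel, Absolute and convective instabilities of waves on unbounded and large bounded domains, \emph{Physica D} 145 (2000), 233--277.

\bibitem{Sh} H. Shahgholian, $C^{1,1}$ regularity in semilinear elliptic problems, \emph{Comm. Pure Appl. Math.} 56 (2003), 278--281.

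\bibitem{Simon} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., American Mathematical Society, 2005.

\bibitem{Temam} R. Temam, \emph{Infinite-Dimensional Dynamical Systems in Mechanics and Physics}, 2nd ed., Springer, 1997.

\bibitem{Widom} H. Widom, Eigenvalue distribution of nonselfadjoint Toeplitz matrices and the asymptotics of Toeplitz determinants in the case of nonvanishing index, \emph{Oper. Theory Adv. Appl.} 48 (1990), 387--421.

\end{thebibliography}

\end{document}
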